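# Local laws of the middle prime factor: the exact remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the number of integers $n\le x$ whose middle prime factor, defined with or without multiplicity, equals $p$. In the known formulae the relative error is at best $O(1/\log\log x)$. We give a main term of de Bruijn's type for which the relative error is that of Mertens' formula at $p$, and we evaluate this error asymptotically. The resulting bound is optimal, and a square-root saving is equivalent to the Riemann hypothesis. We also obtain an explicit expansion to all orders, uniform through the phase transition.

**Résumé.** Nous déterminons le reste exact d'une approximation de type de Bruijn pour les lois locales du facteur premier médian. Nous donnons aussi un développement explicite à tout ordre, uniforme dans la zone critique.

## 1. Introduction and statement of results

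### 1.1. Description and history of the problem

By the theorems of Hardy–Ramanujan and Erdős, a typical integer $n\le x$ has about $\log_2x$ prime factors, and their iterated logarithms are roughly evenly spaced. Here $\log_k$ is the $k$-fold iterated logarithm. Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity. For $\nu\in\{\omega,\Omega\}$, list these $\nu(n)$ factors in increasing order, and let $p_{m,\nu}(n)$ be the one of rank $\lceil\nu(n)/2\rceil$. De Koninck, Doyon and Ouellet [3] proved a Gaussian law for $\log_2p_{m,\nu}(n)$, and Rotgé [11] found the optimal rate of convergence.

We are concerned with the local laws
$$M_\nu(x,p):=|\{1<n\le x:\ p_{m,\nu}(n)=p\}|.\tag{1.1}$$
Put $\beta:=(\log_2p)/\log_2x$. For $0<\varepsilon<\frac12$, let $\mathscr D_\varepsilon$ be the set of pairs $(x,p)$ with $\varepsilon\le\beta\le1-\varepsilon$.

McNew, Pollack and Singha Roy [7] obtained an asymptotic formula for $M_\Omega(x,p)$ when $p\to\infty$ and $\beta$ stays away from $\frac15$ and $1$. Rotgé [10, th. 1.1] treated both values of $\nu$ in the whole of $\mathscr D_\varepsilon$. His relative error is $O(1/\log_2x)$, except for $\nu=\Omega$ near the phase transition at $\beta=\frac15$, where it can be as large as $(\log_2x)^{-1/5}$.

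Powers of $\log x$ have since been saved in two averages over $p$. Rotgé and Tenenbaum [13] evaluate $\sum_{n\le x}\log p_{m,\nu}(n)$ with relative error $O((\log x)^{-1/250})$. The integral $I$ defined below already occurs in their proof. Rotgé [12] expands $\sum_{n\le x}1/p_{m,\Omega}(n)$ in a series indexed by the primes.

Our purpose is to find the true size of the remainder for an individual $p$. The model is the theory of friable integers. There de Bruijn [2] introduced a very precise main term, later studied by Saias [14] and generalised by Hanrot, Tenenbaum and Wu [5]. Gorodetsky [4] showed that the error in this approximation reflects the error in the prime number theorem.

### 1.2. Notation

The letters $p,q$ denote primes, $\gamma$ and $\kappa$ are the constants of Euler and Mertens, and $\Phi$ is the standard normal distribution function. In relative estimates $x$ is assumed large. Put
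$$\begin{gathered}u:=\frac{\log x}{\log p},\qquad L:=\log_2x,\qquad w:=\sqrt{\frac{1-\beta}{\beta}},\qquad T:=L\sqrt{\beta(1-\beta)},\\ r:=w\quad(\nu=\omega),\qquad r:=\min(w,2)\quad(\nu=\Omega).\end{gathered}\tag{1.2}$$

We use the remainder in Mertens' formula and a regular majorant of it:
$$\Delta(t):=\sum_{q\le t}\frac1q-\log_2t-\kappa,\qquad \mathcal E(p):=\max_{q\ge p}\big\{|\Delta(q)|+q^{-2/3}\big\}e^{\sqrt{\log q}-\sqrt{\log p}}.\tag{1.3}$$
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. It is classical that $\pi(t)-\operatorname{li}(t)$ is both $\ll_\varepsilon t\exp\{-(\log t)^{3/5-\varepsilon}\}$ and $\ll t^\Theta\log t$; see [6, ch. 12]. By partial summation,
$$\mathcal E(p)\ll_\varepsilon e^{-(\log p)^{3/5-\varepsilon}},\qquad \mathcal E(p)\ll p^{\Theta-1}\log p.\tag{1.4}$$

For real $X\ge1$ and $y>1$, let $\operatorname{Li}_0(X,y):=1$ and
$$\operatorname{Li}_k(X,y):=\frac1{k!}\int_{\substack{t_1,\dots,t_k>y\\ t_1\cdots t_k\le X}}\frac{dt_1\cdots dt_k}{\log t_1\cdots\log t_k}\qquad(k\ge1).$$
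Our main term of de Bruijn's type is
$$\Lambda_\nu(X,y):=\sum_{n\le X}\ \sum_{k\ge\nu(n)}(-1)^{\lfloor(k-\nu(n))/2\rfloor}\binom{k}{\lfloor(k-\nu(n))/2\rfloor}\operatorname{Li}_k\Big(\frac Xn,y\Big).\tag{1.5}$$
Its only arithmetic ingredient is the distribution of $\nu(n)$, which does not depend on $y$.

For the explicit expansions, write
$$\tau:=\frac1z-z,\qquad \langle\varphi\rangle:=\frac1{2\pi i}\oint_{|z|=1}(1+z)\varphi(z)\frac{dz}z,\qquad Z_\nu(s,z):=\sum_{n\ge1}\frac{z^{\nu(n)}}{n^s}.$$
Define $a_j(z)$ and $b_k(z)$ by the Taylor expansions
$$\exp\Big\{-s+\tau\int_0^s\frac{1-e^{-t}}t\,dt\Big\}=\sum_{j\ge0}a_j(z)s^j,\qquad \frac{s^zZ_\nu(1+s,z)}{1+s}=\sum_{k\ge0}b_k(z)s^k.\tag{1.6}$$
Thus $b_0(z)$ equals $\prod_q(1-1/q)^z(1+z/(q-1))$ if $\nu=\omega$, and $\prod_q(1-1/q)^z(1-z/q)^{-1}$ if $\nu=\Omega$. The Euler product shows that $b_k$ is entire if $\nu=\omega$. If $\nu=\Omega$, its only singularities are poles of order at most $k+1$ at the primes. Set
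$$I_{j,k}:=\bigg\langle\frac{e^{-\gamma\tau}a_j(z)b_k(z)}{\Gamma(1/z-j-k)}(\log p)^zu^{1/z}\bigg\rangle,\qquad I:=I_{0,0},\tag{1.7}$$
$$g(z):=\frac{(1+z)e^{-\gamma\tau}b_0(z)}{\Gamma(1/z)},\qquad c_q:=\lim_{z\to q}\Big(1-\frac zq\Big)g(z),\qquad t_q:=\sqrt{\frac wq}-\sqrt{\frac qw}.\tag{1.8}$$
If $\nu=\omega$, all $c_q$ vanish. If $\nu=\Omega$, they are nonzero and alternate in sign, and $c_2>0$ is the constant $\mathfrak c$ of [10].

### 1.3. Main results

**Theorem 1.1.** *Let $\nu\in\{\omega,\Omega\}$ and $0<\varepsilon<\frac12$. Uniformly for $(x,p)\in\mathscr D_\varepsilon$, we have*
$$M_\nu(x,p)=\Lambda_\nu\Big(\frac xp,p\Big)\bigg\{1+\Big(r-\frac1r\Big)\Delta(p)+O\bigg(\frac{\mathcal E(p)}{\sqrt{\log_2x}}\bigg)\bigg\}.\tag{1.9}$$
*Define the real number $p^*$ by $\log_2p^*=\log_2p+\Delta(p)$. In the larger domain $e^{(\log_2x)^2}\le p\le x^{1/8}$, we have uniformly*
$$M_\nu(x,p)=\Lambda_\nu\Big(\frac xp,p^*\Big)\bigg\{1+O\bigg(\frac{\mathcal E(p)}{(\log x)^{1/15}}\bigg)\bigg\}.\tag{1.10}$$
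*Finally, uniformly for $2\le p\le x$,*
$$M_\nu(x,p)=\Lambda_\nu\Big(\frac xp,p\Big)+O\Big(\frac xp\,\mathcal E(p)\,u^3\log p\Big).\tag{1.11}$$

**Corollary 1.2.** *Let $p\to\infty$, with either $x=\exp\{(\log p)^{1/\beta}\}$ for a fixed $\beta\in(0,1)\setminus\{\frac12\}$, or $x=p^u$ for a fixed non-integer $u>8$. Put $R(p):=M_\nu(x,p)/\Lambda_\nu(x/p,p)-1$. Then*
$$0<\limsup_{p\to\infty}\frac{|R(p)|}{\mathcal E(p)}<\infty,\qquad \limsup_{p\to\infty}\frac{\log|R(p)|}{\log p}=\Theta-1.$$
*In particular, the Riemann hypothesis holds if and only if $R(p)\ll(\log p)/\sqrt p$.*

**Theorem 1.3.** *Let $\nu\in\{\omega,\Omega\}$, and fix $0<\varepsilon<\frac12$ and $N\ge1$. Uniformly for $(x,p)\in\mathscr D_\varepsilon$, we have*
$$M_\nu(x,p)=\frac x{p\log x}\bigg\{\sum_{j+k<N}\frac{I_{j,k}}{u^j(\log x)^k}+O\Big(\frac I{u^N}\Big)\bigg\},\tag{1.12}$$
*and in particular*
$$M_\nu(x,p)=\frac{xI}{p\log x}\bigg\{1+\frac{(1-r)(1-r-r^2)+O(L^{-1/2})}{r^2u}\bigg\}.\tag{1.13}$$
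*Moreover,*
$$I=\sum_{q\le1/\varepsilon}c_q(\log p)^qu^{1/q}\,\Phi\big(t_q\sqrt{2T}\big)+\frac{e^{2T}}{2\sqrt{\pi T}}\bigg\{\sum_{0\le n<N}\frac{\varrho_n(w)}{T^n}+O\Big(\frac1{T^N}\Big)\bigg\}.\tag{1.14}$$
*The functions $\varrho_n$ depend on $\nu$ and $\varepsilon$ and are analytic on the whole range of $w$. The first is $\varrho_0(w)=g(w)+\sum_{q\le1/\varepsilon}c_q/t_q$.*

*Remarks.* (i) Taking $N=1$ in (1.12) and (1.14) gives a single closed formula with relative error $O(1/\log_2x)$ throughout $\mathscr D_\varepsilon$, including the critical zone. If the integral $I$ is kept, the error is $O((\log x)^{\beta-1})$. By (1.13), this is its exact order for each fixed $\beta$ other than $\frac12$ and $(5+\sqrt5)/10$.

(ii) For $\nu=\Omega$, formula (1.14) exhibits a transition at $\beta=1/(1+q^2)$ for every prime $q$. The case $q=2$ is that of [7] and [10], and the others affect lower-order terms. For instance, fix $\beta<\frac15$ and write
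$$M_\Omega(x,p)=\frac{c_2\,x(\log p)^{3/2}}{p\sqrt{\log x}}(1-R').$$
The bound in [10] is $R'\ll1/\log_2x$. Since $c_3<0$ and $g<0$ on $(2,3)$, Theorem 1.3 gives
$$R'\asymp(\log x)^{-(1-7\beta)/6}\quad\big(\beta\le\tfrac1{10}\big),\qquad R'\asymp\frac{(\log x)^{2\sqrt{\beta(1-\beta)}-(1+3\beta)/2}}{\sqrt{\log_2x}}\quad\big(\tfrac1{10}<\beta<\tfrac15\big).$$

(iii) By Lemma 2.1, the relative error in (1.11) is $O(\mathcal E(p)(\log x)^4)$ for $p\le\frac12\sqrt x$. Small primes are covered by (4.2) below. Using (4.2) when $\log p\le(\log x)^{5/8}$ and (1.11) otherwise, we obtain $M_\nu(x,p)$ with relative error $O(\exp\{-(\log x)^{3/8-\varepsilon}\})$ for every prime $p\le\frac12\sqrt x$.

(iv) The recent preprint [9] gives $\Theta\le\frac78$. With that result, (1.9) yields the relative error $O(p^{-1/8}\log p)$. None of our proofs uses it.

(v) Optimality in Corollary 1.2 refers to the main term $\Lambda_\nu(x/p,p)$. We do not prove it for $\beta=\frac12$, where $r-1/r$ vanishes. For $p>x^{1/8}$ we prove only the upper bound (1.11).

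Section 2 reduces the problem to a mean value of a multiplicative function. Theorem 1.3 is proved in Sections 3 and 4. The remainder is studied in Section 5, and Section 6 completes the proofs of Theorem 1.1 and its corollary.

## 2. Reduction to a mean value

From now on, $\ell:=\log p$. Define $f_z(m)$ by $F(s,z)=\sum_mf_z(m)m^{-s}$, where
$$F(s,z):=\begin{cases}\displaystyle\Big(1-\frac1{p^s}\Big)^{-1}\prod_{q<p}\Big(1+\frac z{q^s-1}\Big)\prod_{q>p}\Big(1+\frac{1/z}{q^s-1}\Big)&(\nu=\omega),\\[3mm] \displaystyle\prod_{q\le p}\Big(1-\frac z{q^s}\Big)^{-1}\prod_{q\ge p}\Big(1-\frac{1/z}{q^s}\Big)^{-1}&(\nu=\Omega).\end{cases}$$
Put
$$S(X,z):=\sum_{m\le X}f_z(m),\qquad \widetilde S(X,y,z):=\sum_{n\le X}z^{\nu(n)}\sum_{k\ge0}\tau^k\operatorname{Li}_k\Big(\frac Xn,y\Big).$$
As usual, $P^+(n)$ and $P^-(n)$ are the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$.

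**Lemma 2.1.** *We have $M_\nu(x,p)=\langle S(x/p,z)\rangle$ and $\Lambda_\nu(X,y)=\langle\widetilde S(X,y,z)\rangle$. Moreover,*
$$M_\nu(x,p)\gg\frac x{p\log x}\qquad\big(p\le\tfrac12\sqrt x\big).\tag{2.1}$$

*Proof.* For an integer $d$, the quantity $\langle z^{-d}\rangle$ equals $1$ if $d\in\{0,1\}$, and $0$ otherwise.

We have $p_{m,\omega}(n)=p$ if and only if $n=ap^jb$ with $j\ge1$, $P^+(a)<p<P^-(b)$ and $\omega(b)-\omega(a)\in\{0,1\}$. Likewise, $p_{m,\Omega}(n)=p$ if and only if $n=apb$ with $P^+(a)\le p\le P^-(b)$ and $\Omega(b)-\Omega(a)\in\{0,1\}$. Both representations are unique: in the second, $a$ must be the product of the first $\lceil\Omega(n)/2\rceil-1$ prime factors. This gives the first identity.

The second follows from $\tau^k=\sum_j(-1)^j\binom kjz^{2j-k}$. For (2.1), count the integers $pq$ with $x/(2p)<q\le x/p$. ∎

**Lemma 2.2.** *For real $t\ge p$, we have*
$$\Delta(t)\ll\mathcal E(p)\,e^{\sqrt{\log p}-\sqrt{\log t}}.\tag{2.2}$$
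*If $|\Delta(p)|\le c\,\mathcal E(p)+O(p^{-\delta})$ for all $p$, with constants $0\le c<1$ and $0<\delta\le\frac23$, then $\delta\le1-\Theta$. In particular, $\limsup|\Delta(p)|/\mathcal E(p)=1$.*

*Proof.* If $q\le t<q'$ with $q,q'$ consecutive primes, then $\Delta(q')-1/q'\le\Delta(t)\le\Delta(q)$ and $q'\le2q$. This gives (2.2).

Put $W(t):=e^{\sqrt{\log t}}$. The sequence $\mathcal E(p)W(p)$ is non-increasing. Hence the hypothesis implies, for $q\ge p$,
$$\big\{|\Delta(q)|+q^{-2/3}\big\}W(q)\le c\,\mathcal E(p)W(p)+O\big(p^{-\delta}W(p)\big).$$
Taking the maximum over $q$ gives $\mathcal E(p)\ll p^{-\delta}$. Thus $\Delta(t)\ll t^{-\delta}$, and so $\pi(t)-\operatorname{li}(t)\ll t^{1-\delta}$. But $\pi(t)-\operatorname{li}(t)$ is not $O(t^\vartheta)$ for any $\vartheta<\Theta$ [8, ch. 15]. Therefore $\delta\le1-\Theta$. The last assertion follows on taking $\delta=\frac23$, since $\Theta\ge\frac12$. ∎

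## 3. Study of the integral $I$ across the critical zones

In this section $\varepsilon\le\beta\le1-\varepsilon$. We regard $A:=\log_2p=T/w$ and $B:=\log u=Tw$ as real parameters. For $\varphi$ holomorphic on $\mathbb C^*$, put
$$I[\varphi]:=\frac1{2\pi i}\oint_{|z|=1}\varphi(z)g(z)e^{Az+B/z}\frac{dz}z,$$
so that $I=I[1]$. The saddle point $z=w$ may meet a pole of $g$. We deal with this by subtracting the poles, following van der Waerden [16].

**Lemma 3.1.** *The expansion (1.14) holds.*

*Proof.* By continuity we may assume that $w$ is not a prime. Moving the contour to $|z|=w$ gives
$$I=\sum_{q<w}c_qe^{Aq+B/q}+\frac1{2\pi}\int_{-\pi}^\pi g(we^{i\theta})e^{2T\cos\theta}d\theta.\tag{3.1}$$
Put
$$k_q(\theta):=\frac{-\cos(\theta/2)}{t_q+2i\sin(\theta/2)},\qquad \Psi(w,\theta):=g(we^{i\theta})-\sum_{q\le1/\varepsilon}c_qk_q(\theta).$$
With $a:=\log(w/q)$, the denominator of $k_q$ equals $4\sinh\frac{a+i\theta}4\cosh\frac{a-i\theta}4$. Near the real domain considered, it vanishes only where $a+i\theta=0$. There $c_qk_q(\theta)$ and $g(we^{i\theta})$ have the same polar part, namely $-c_q/(a+i\theta)$. The poles $q>1/\varepsilon$ exceed $w$ by at least $\frac12$. Hence $\Psi$ is holomorphic in both variables near the compact set described by $w$ and $\theta\in[-\pi,\pi]$.

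Laplace's method, applied to the integral of $\Psi$, therefore gives the second term of (1.14) uniformly in $w$. The coefficients are analytic, and $\varrho_0(w)=\Psi(w,0)$.

In the integral of $k_q$, substitute $t=2\sin(\theta/2)$ and extend the range of $t$ to $\mathbb R$. We get
$$\begin{aligned}\frac1{2\pi}\int_{-\pi}^\pi k_q(\theta)e^{2T\cos\theta}d\theta&=-\frac{e^{2T}}{2\pi}\int_{\mathbb R}\frac{e^{-Tt^2}dt}{t_q+it}+O(e^{-2T})\\&=e^{2T+Tt_q^2}\big\{\Phi(t_q\sqrt{2T})-\mathbf 1_{q<w}\big\}+O(e^{-2T}).\end{aligned}$$
For $t_q>0$ the last step follows from $1/(t_q+it)=\int_0^\infty e^{-(t_q+it)v}dv$. For $t_q<0$ it follows because the integral is odd in $t_q$. Since $2T+Tt_q^2=Aq+B/q$, the indicator terms cancel the sum in (3.1). ∎

**Lemma 3.2.** *We have*
$$I\asymp\frac{e^{Ar+B/r}}{\sqrt L}\quad(\nu=\omega),\qquad I\asymp\frac{e^{Ar+B/r}}{1+(2-r)\sqrt L}\quad(\nu=\Omega).\tag{3.2}$$
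*For fixed $\varphi$, $j$ and $k$, we have*
$$I[\varphi]=I\big\{\varphi(r)+O(L^{-1/2})\big\},\qquad I_{j,0}\ll I,\qquad I_{j,k}\ll L^{k+2}I.\tag{3.3}$$

*Proof.* For $\nu=\omega$, (3.2) follows from (1.14), since $g(w)>0$. Let $\nu=\Omega$, and let $\delta>0$ be a small constant.

If $|w-2|\le\delta$, the term $q=2$ of (1.14) has the order stated in (3.2), which is at least $e^{2T}/(1+\delta\sqrt L)$. The other terms are $O(e^{2T}/\sqrt L)$, with a constant independent of $\delta$. So the first term dominates if $\delta$ is small enough. If $w\le2-\delta$, Laplace's method in (3.1) gives $I\sim g(w)e^{2T}/(2\sqrt{\pi T})$, with $g(w)>0$. If $w\ge2+\delta$, moving the contour to $|z|=2+\delta$ gives $I\sim c_2e^{2A+B/2}$. This proves (3.2).

We compute $I[\varphi]-\varphi(r)I$ on the circle $z=re^{i\theta}$. When $\nu=\Omega$ and $r=2$, the pole is cancelled by $\varphi(z)-\varphi(r)$. On this circle, $|e^{Az+B/z}|\le e^{Ar+B/r-cL\theta^2}$ for some $c=c(\varepsilon)>0$. The factor $\{\varphi(z)-\varphi(r)\}g(z)$ is $\ll|\theta|$ if $\nu=\omega$, and $\ll\min\{1,|\theta|/(2-r)\}$ if $\nu=\Omega$. Integrating and using (3.2), we obtain the first estimate in (3.3).

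The second follows, since
$$I_{j,0}=I\Big[a_j(z)\prod_{1\le n\le j}\Big(\frac1z-n\Big)\Big].\tag{3.4}$$
For the third, integrate over $|z|=r-1/L$. There $b_k(z)\ll L^{k+1}$ and $e^{Az+B/z}\ll e^{Ar+B/r}\ll I\sqrt L$. ∎

## 4. Explicit expansions

### 4.1. A formula uniform in $p$

We apply the Selberg–Delange method [15, ch. II.5], keeping track of the dependence on $p$. Put $U:=\min(u,\sqrt{\log x})$ and
$$Q(s):=\frac{s^{1/z}F(1+s,z)}{p^s(1+s)}=\sum_{n\ge0}\lambda_n(z)s^n.$$

**Proposition 4.1.** *There is an absolute constant $C$ such that, uniformly for $p\le\sqrt x$, $1\le N\le U/C$ and $|z|=1$,*
$$S\Big(\frac xp,z\Big)=\frac xp\bigg\{\sum_{n<N}\frac{\lambda_n(z)(\log x)^{1/z-n-1}}{\Gamma(1/z-n)}+O\bigg((\log x)^3\Big(\frac{CN}U\Big)^N\bigg)\bigg\}.\tag{4.1}$$

*Proof.* Put $X:=x/p$, $T_0:=e^{\sqrt{\log x}}$ and $\alpha:=c_0/\log(pT_0)$, where $c_0$ is a small absolute constant. Take $C:=8/c_0$. Then $\alpha\log x\ge\frac12c_0U\ge4$.

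In the region $\Re s\ge1-\alpha$, $|\Im s|\le T_0$, the function $\zeta$ has no zero, and $\zeta(s)^{1/z}\ll\log T_0+1/|s-1|$ by [8, th. 6.7]. The Euler product shows that $F(s,z)\zeta(s)^{-1/z}$ is holomorphic there and is
$$\ll\exp\Big\{2\sum_{q<p}q^{\alpha-1}\Big\}\ll(\log x)^2.$$
In particular, $Q$ is holomorphic and $O((\log x)^2)$ for $|s|\le\alpha$.

Since $f_z(m)\ll\log2m$, Perron's formula on $\Re s=1+1/\log x$, truncated at height $T_0$, has error $O(X(\log x)^2/T_0)$. Move the contour to $\Re s=1-\alpha/2$, with a loop around $s=1$. We get
$$\frac{S(X,z)}X=\frac1{2\pi i}\int_{\mathcal H}Q(s)s^{-1/z}x^s\,ds+O\big((\log x)^3e^{-U/C}\big).$$
Here $\mathcal H$ is the Hankel contour with circle $|s|=1/\log x$, truncated at $-\alpha/2$. The error is acceptable, since $e^{-U/C}\le(CN/U)^N$.

By Cauchy's inequalities, the polynomial $\sum_{n<N}\lambda_ns^n$ differs from $Q(s)$ by $O((\log x)^2(2|s|/\alpha)^N)$ for $|s|\le\alpha/2$. The polynomial itself satisfies the same bound for $|s|\ge\alpha/2$. Replace $Q$ by this polynomial and extend $\mathcal H$ to $-\infty$. Hankel's formula gives the main terms of (4.1). The error is
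$$\ll(\log x)^2\Big(\frac2\alpha\Big)^N\int|s|^{N-\Re(1/z)}|x^s|\,|ds|\ll(\log x)^2(N+1)!\Big(\frac2{\alpha\log x}\Big)^N.$$
This suffices, since $(N+1)!\le(2N)^N$. ∎

Take $N=\lfloor U/(eC)\rfloor$ and apply Lemma 2.1. For $U\ge eC$, we obtain
$$M_\nu(x,p)=\frac xp\bigg\{\sum_{n<N}\bigg\langle\frac{\lambda_n(z)(\log x)^{1/z-n-1}}{\Gamma(1/z-n)}\bigg\rangle+O\big((\log x)^3e^{-U/(eC)}\big)\bigg\}.\tag{4.2}$$

### 4.2. Proof of Theorem 1.3

Let $(x,p)\in\mathscr D_\varepsilon$ and $|z|=1$. For $s>0$, we have
$$\sum_{q>p}\frac1{q^{1+s}}=\int_\ell^\infty e^{-sv}\frac{dv}v-\frac{\Delta(p)}{p^s}+s\int_\ell^\infty e^{-sv}\Delta(e^v)\,dv,$$
and the first integral equals $-\gamma-\log(s\ell)+\int_0^{s\ell}(1-e^{-t})\,dt/t$. Comparing Euler products gives
$$F(1+s,z)=Z_\nu(1+s,z)\exp\Big\{\tau\sum_{q>p}q^{-1-s}+O(1/p)\Big\},$$
where the $O$-term is holomorphic, with the same bound, for $|s|\le1/\ell$. Hence, for small $s\ge0$,
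$$Q(s)=e^{\xi(s)}(e^\gamma\ell)^{-\tau}\sum_{j\ge0}a_j(z)(s\ell)^j\sum_{k\ge0}b_k(z)s^k.$$
By (2.2), $\xi$ is smooth on $[0,1/\ell)$, and $\xi^{(n)}(0+)\ll_n\mathcal E(p)\ell^n$ for all $n\ge0$. Therefore
$$\lambda_n(z)=(e^\gamma\ell)^{-\tau}\sum_{j+k=n}a_j(z)b_k(z)\ell^j+O_n\big(\mathcal E(p)\ell^{n+2}\big).$$

In $\mathscr D_\varepsilon$ we have $U\ge(\log x)^\varepsilon$, and $\mathcal E(p)$ is smaller than every power of $1/\log x$. Applying (4.1) with a large fixed $N'=N'(N,\varepsilon)\ge N$ gives
$$S\Big(\frac xp,z\Big)=\frac x{p\log x}\bigg\{\sum_{j+k<N'}\frac{e^{-\gamma\tau}a_j(z)b_k(z)\,\ell^zu^{1/z}}{\Gamma(1/z-j-k)\,u^j(\log x)^k}+O\big(u^{-N}\big)\bigg\}.\tag{4.3}$$
Now apply $\langle\cdot\rangle$. We have $I\gg1$ by (3.2). Since $\log x=u\ell$ and $\ell\ge(\log x)^\varepsilon$, the terms with $j+k\ge N$ are $O(I/u^N)$ by (3.3). This proves (1.12).

Formula (1.13) follows from the case $N=2$, together with (3.3), (3.4) and $a_1(z)=\tau-1$. Formula (1.14) is Lemma 3.1. ∎

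We shall also need $M_\nu^\sharp(x,p):=\langle(z-1/z)S(x/p,z)\rangle$. Multiplying (4.3) by $z-1/z$ and arguing in the same way, we find
$$M_\nu^\sharp(x,p)=\frac{xI}{p\log x}\Big\{r-\frac1r+O\big(L^{-1/2}\big)\Big\}\qquad\big((x,p)\in\mathscr D_\varepsilon\big).\tag{4.4}$$

## 5. Study of the remainder

### 5.1. Technical preparation

Put $X:=x/p$, $V:=\log X$ and $\mathcal E:=\mathcal E(p)$. We use the convolution calculus of measures, as in Bateman and Diamond [1]. All measures are restricted to $[0,V]$, convolution is written as a product, and $1$ denotes the Dirac mass $\delta_0$. For $0\le\alpha\le1$, put
$$\|\mu\|_\alpha:=\int_{[0,V]}e^{\alpha v}d|\mu|(v),\qquad[\mu]:=\sup_{v\le V}|\mu([0,v])|,\qquad K(\mu;v):=\int_{[0,v]}e^{t-v}d\mu(t).$$
Write $\|\mu\|:=\|\mu\|_0$ and $K(\mu):=K(\mu;V)$. The norms $\|\cdot\|_\alpha$ are submultiplicative, and $|K(\mu)|\le\|\mu\|$.

We have $K(\mu\mu')=\int K(\mu;V-t)\,d\mu'(t)$, and integration by parts gives $|K(\mu;v)|\le2[\mu]$. Hence
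$$|K(\mu\mu')|\le2[\mu]\,\|\mu'\|.\tag{5.1}$$
If $\mu$ is supported in $[0,Y]$, then $|K(\mu;v)|\le2[\mu]\min(1,e^{Y-v})$, and so
$$|K(\mu\mu')|\le2[\mu]\,e^{\alpha(Y-V)}\|\mu'\|_\alpha.\tag{5.2}$$
If $\mu$ has a density bounded by $b$, then
$$|K(\mu\mu')|\le b\,\|\mu'\|.\tag{5.3}$$

Define
$$\sigma:=\sum_{P^+(a)<p}\frac{z^{\nu(a)}}a\delta_{\log a},\qquad\Pi:=\sum_{q>p}\frac{\delta_{\log q}}q,\qquad\mathfrak m_y:=\mathbf 1_{v>\log y}\frac{dv}v.$$
The change of variables $t_i=e^{v_i}$ in $\operatorname{Li}_k$ gives
$$\widetilde S(X,y,z)=XK(\widetilde\mu_y),\qquad\widetilde\mu_y:=e^{\tau\mathfrak m_y}\sum_n\frac{z^{\nu(n)}}n\delta_{\log n}.\tag{5.4}$$

Let $|z|=1$ and $y\in\{p,p^*\}$. Then $\|\sigma\|\ll\ell$, while $\|\Pi\|$ and $\|\mathfrak m_y\|$ are at most $\log u+O(1)$.

For $q>p$, the Euler factor at $q$ of the measure $\sum_mf_z(m)m^{-1}\delta_{\log m}$ is $\exp\{\delta_{\log q}/(qz)\}\{1+O(q^{-2})\}$. The factor at $p$ is $1+O(1/p)$. Here the errors are measured in norm. So this measure equals $\sigma e^{\Pi/z}\{1+O(1/p)\}$. In the same way, $\widetilde\mu_y=\sigma e^{z\Pi+\tau\mathfrak m_y}\{1+O(1/p)\}$. With $\eta:=\Pi-\mathfrak m_y$, it follows that
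$$\frac{S(X,z)-\widetilde S(X,y,z)}X=K\big(\sigma e^{\Pi/z}(1-e^{-\tau\eta})\big)+O\Big(\frac{u^3\ell}p\Big).\tag{5.5}$$

**Proposition 5.1.** *Uniformly for $2\le p\le x$ and $|z|=1$, we have*
$$S(X,z)-\widetilde S(X,p,z)\ll X\mathcal Eu^3\ell.$$

*Proof.* For $y=p$, we have $\eta([0,v])=\Delta(e^v)-\Delta(p)$ when $v\ge\ell$. So $[\eta]\ll\mathcal E$. Moreover,
$$\sigma e^{\Pi/z}(1-e^{-\tau\eta})=\tau\eta\sigma\int_0^1\exp\Big\{\Big(\frac{1-t}z+tz\Big)\Pi+t\tau\mathfrak m_p\Big\}dt,$$
and the integral has norm $O(u^3)$. Apply (5.1) and (5.5), noting that $1/p\le\mathcal E$. ∎

### 5.2. Estimation with the corrected threshold

The choice $y=p^*$ gives $\eta$ total mass zero on $[0,\infty)$. We exploit this by replacing the largest primes with a continuous measure, which then smooths $\eta$.

**Proposition 5.2.** *Uniformly for $e^{L^2}\le p\le x^{1/8}$, we have*
$$M_\nu(x,p)-\Lambda_\nu(X,p^*)\ll M_\nu(x,p)\,\mathcal E\,V^{-1/15}.$$

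*Proof.* We have $V\asymp\log x$ and $V\ge7\ell$. By (1.4), $\mathcal E$ is smaller than every power of $1/V$. Call a quantity *negligible* if it is $O(\mathcal E/V^2)$. By (2.1), negligible contributions to $\{M_\nu(x,p)-\Lambda_\nu(X,p^*)\}/X$ are acceptable. The error in (5.5) is negligible, since $1/p\le\mathcal E^{3/2}$.

*Step 1: decomposition.* Take $y=p^*$ and write $\mathfrak m:=\mathfrak m_{p^*}$. Put $\ell^*:=\log p^*=\ell e^{\Delta(p)}=\ell+o(1)$. The function $\eta([0,v])$ vanishes for $v<\min(\ell,\ell^*)$, equals $\Delta(e^v)$ for $v\ge\max(\ell,\ell^*)$, and is $O(\mathcal E)$ in between. By (2.2),
$$\eta([0,v])\ll\mathcal E\,e^{\sqrt\ell-\sqrt v}\,\mathbf 1_{v\ge\ell-1}.\tag{5.6}$$

We distinguish two cases.

- Case I: $V\ge2L^2\ell$. Put $H=h:=V/L^2$.
- Case II: $V<2L^2\ell$. Put $h:=\ell^{4/7}$ and $H:=\ell+h$.

In both cases put $Y:=H+h$, and note that $\sqrt H-\sqrt\ell\ge V^{1/15}$. Let $\chi$ be the continuous function equal to $0$ on $[0,H]$, equal to $1$ on $[Y,\infty)$, and linear in between. For each of $\Pi,\mathfrak m,\eta$, a subscript $1$ denotes pointwise multiplication by $1-\chi$, and a subscript $2$ multiplication by $\chi$.

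Integration by parts and (5.6) give the first bound below. The other two follow from $\eta_1=\eta-\eta_2$:
$$[\eta_2]\ll\mathcal Ee^{-V^{1/15}},\qquad[\eta_1]\ll\mathcal E,\qquad\int_0^V|\eta_1([0,v])|\,dv\ll\mathcal E\sqrt\ell.\tag{5.7}$$

Put $\mu:=\sigma e^{\Pi_1/z}$. Since $\Pi=\Pi_1+\mathfrak m_2+\eta_2$, we have
$$\sigma e^{\Pi/z}(1-e^{-\tau\eta})=\mu\,e^{\mathfrak m_2/z}\big(e^{\eta_2/z}-e^{-\tau\eta_1}e^{z\eta_2}\big).$$
On $|z|=1$, every factor here has norm $V^{O(1)}$. Also $e^{z^{\pm1}\eta_2}-1$ is the product of $\eta_2$ and a measure of norm $V^{O(1)}$. By (5.1) and (5.7), we may therefore replace $\eta_2$ by $0$ with negligible error.

Write $e^{\mathfrak m_2/z}=1+\mathfrak m_2\psi_0$ and $1-e^{-\tau\eta_1}=\eta_1\psi_1=\tau\eta_1+\eta_1^2\psi_2$, where
$$\psi_0:=\frac1z\int_0^1e^{t\mathfrak m_2/z}dt,\qquad\psi_1:=\tau\int_0^1e^{-t\tau\eta_1}dt,\qquad\psi_2:=-\tau^2\int_0^1(1-t)e^{-t\tau\eta_1}dt.$$
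Up to a negligible error, $\{M_\nu(x,p)-\Lambda_\nu(X,p^*)\}/X$ equals $D_0+D_1+D_2$, with
$$D_0:=\langle K(\eta_1\mu\psi_1)\rangle,\qquad D_1:=\langle\tau K(\eta_1\mathfrak m_2\mu\psi_0)\rangle,\qquad D_2:=\langle K(\eta_1^2\mathfrak m_2\mu\psi_0\psi_2)\rangle.$$
On $[0,V]$, the sum defining $\sigma$ and all the exponential series are finite. So the integrands are Laurent polynomials in $z$, and each $D_i$ may be computed on any circle centred at $0$.

*Step 2: the terms $D_1$ and $D_2$.* The density $\chi(v)/v$ of $\mathfrak m_2$ vanishes near $0$ and is Lipschitz with constant at most $2/(hH)$. Integrating by parts and using (5.7), we see that $\eta_1\mathfrak m_2$ has a density
$$\ll\frac{\mathcal E\sqrt\ell}{hH}.\tag{5.8}$$
In particular, (5.1) on $|z|=1$ gives $D_2\ll[\eta_1]\,\|\eta_1\mathfrak m_2\|V^{O(1)}\ll\mathcal E^2V^{O(1)}$, which is negligible.

We compute $D_1$ on $|z|=\rho$, where $\rho$ is the point of $[10^{-3},\frac32]$ nearest to $w$. We have
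$$\|\Pi_1\|+\|\mathfrak m_2\|=\Pi([0,V])-\eta_2([0,V])\le\log u+O(1),$$
and so $\|\mu\psi_0\|\ll\ell^\rho u^{1/\rho}$.

On the other hand, uniformly in our range,
$$M_\nu(x,p)\ge XV^{2\sqrt{\beta(1-\beta)}-1-o(1)}.$$
Indeed, this follows from (1.13) and (3.2) in $\mathscr D_\varepsilon$, and from (2.1) outside $\mathscr D_\varepsilon$, since $\varepsilon$ may be taken arbitrarily small. By (5.3) and (5.8),
$$\frac{XD_1}{M_\nu(x,p)}\ll\mathcal E\,\frac{V\sqrt\ell}{hH}\,V^{\vartheta+o(1)},\qquad\vartheta:=\beta\rho+\frac{1-\beta}\rho-2\sqrt{\beta(1-\beta)}.$$
The factor $V\sqrt\ell/(hH)$ is $V^{\beta/2-1+o(1)}$ in Case I, and $V^{-1/14+o(1)}$ in Case II.

If $w\le\frac32$, then $\vartheta\le2\cdot10^{-3}<\frac1{14}-\frac1{15}$. If $w>\frac32$, we are in Case I and $2\sqrt{\beta(1-\beta)}\ge3\beta$. Then $\vartheta\le\frac23-\frac{13}6\beta$, so that $\vartheta+\frac\beta2-1\le-\frac13$. Thus $D_1$ is acceptable in all cases.

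*Step 3: the term $D_0$.* The measures $\eta_1$ and $\Pi_1$ are supported in $[0,Y]$, and we apply (5.2).

In Case I, take $|z|=1$ and $\alpha=1/Y$. Then $\|\mu\psi_1\|_\alpha\ll V^{O(1)}$ and $e^{-\alpha V}=e^{-L^2/2}$. So $D_0$ is negligible.

In Case II, we have $\|\Pi_1\|+\|\eta_1\|\ll h/\ell=\ell^{-3/7}$. Put $P:=\ell^{3/14}/L$, define $\alpha$ by $e^{\alpha Y}=P$, and take $|z|=1/(PL)$. Then $0<\alpha\le\frac12$, and
$$\log\|\sigma\|_\alpha\ll|z|\sum_{q<p}q^{\alpha-1}\ll|z|PL=1,\qquad\|\Pi_1/z\|_\alpha+\|\tau\eta_1\|_\alpha\ll P^2L\,\ell^{-3/7}\le1.$$
Hence $\|\mu\psi_1\|_\alpha\ll PL$. Since $V/Y\ge7-o(1)$, we obtain
$$D_0\ll\mathcal EL\,P^{2-V/Y}\le\mathcal E\,V^{-15/14+o(1)}.$$
This is acceptable by (2.1). ∎

## 6. Proof of Theorem 1.1 and of Corollary 1.2

### 6.1. Proof of the theorem

Formula (1.11) follows from Proposition 5.1 and Lemma 2.1. Formula (1.10) follows from Proposition 5.2. It remains to pass from $p^*$ to $p$.

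Assume $e^{L^2}\le p\le x^{1/8}$ and $|z|=1$. The measure $\mathfrak m_p-\mathfrak m_{p^*}$ has norm $|\Delta(p)|\le\mathcal E$. By (5.4),
$$\widetilde\mu_{p^*}=\widetilde\mu_p\big\{1-\tau(\mathfrak m_p-\mathfrak m_{p^*})+O(\mathcal E^2)\big\}.$$
Applying $K$, we get
$$\widetilde S(X,p^*,z)-\widetilde S(X,p,z)=-\tau\int_\ell^{\ell^*}e^v\,\widetilde S(Xe^{-v},p,z)\frac{dv}v+O\big(X\mathcal E^2V^{O(1)}\big).$$
By Proposition 5.1, we may replace $\widetilde S$ by $S$ in the integral without changing the error term. Together with Proposition 5.2, this gives
$$M_\nu(x,p)-\Lambda_\nu(X,p)=\int_\ell^{\ell^*}e^vM_\nu^\sharp(xe^{-v},p)\frac{dv}v+O\big(M_\nu(x,p)\,\mathcal E\,V^{-1/15}\big).\tag{6.1}$$

Now let $(x,p)\in\mathscr D_\varepsilon$. For $v$ between $\ell$ and $\ell^*$, we have $(xe^{-v},p)\in\mathscr D_{\varepsilon/2}$. Replacing $x$ by $xe^{-v}$ leaves $A$ unchanged and alters $B$ by $O(1/u)$. Moreover, $\partial I/\partial B=I[1/z]\ll I$. Hence (4.4) and (1.13) give
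$$e^vM_\nu^\sharp(xe^{-v},p)=M_\nu(x,p)\Big\{r-\frac1r+O\big(L^{-1/2}\big)\Big\}.$$
Since $\int_\ell^{\ell^*}dv/v=\Delta(p)$, formula (1.9) follows from (6.1). ∎

### 6.2. Proof of the corollary

We first show that, in both situations,
$$R(p)=c(p)\Delta(p)+o\big(\mathcal E(p)\big)\qquad\text{with }|c(p)|\asymp1.\tag{6.2}$$
For fixed $\beta\ne\frac12$ this is (1.9), since $r\ne1$.

Let $x=p^u$, with $u>8$ fixed and not an integer. Let $N_d(Z)$ count the integers $m\le Z$ with $p\nmid m$ and $f_z(m)=z^{-d}$. These integers have $d$ more prime factors above $p$ than below $p$. We claim that, if $Z\asymp p^t$ for a fixed non-integer $t>3$, and $k:=\lfloor t\rfloor$, then
$$N_d(Z)\asymp\frac{ZL^{k-d}}\ell\qquad(-1\le d\le2).\tag{6.3}$$

Such an $m$ has at most $k$ prime factors above $p$, and so at most $k-d$ below $p$. If $m>\sqrt Z$, write $m=m'q^j$, where $q^j$ is the largest prime power exactly dividing $m$. Then $q^j>Z^{1/(4k+2)}$. By Chebyshev's bound there are $O(Z/(m'\ell))$ choices of $q^j$ for each $m'$. Since $\sum1/m'\ll L^{k-d}$, the upper bound follows.

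For the lower bound, fix a small $\delta>0$. Let $m'$ be a product of $k-d$ distinct primes up to $p^\delta$ and $k-1$ distinct primes in $(p,p^{1+\delta}]$. Count the integers $m'q$ with $Z/(2m')<q\le Z/m'$. If $\delta$ is small enough, then $q>p^{1+\delta}$, so these integers are distinct and are counted by $N_d(Z)$. Since $\sum1/m'\gg L^{k-d}$, this proves (6.3).

On $|z|=1$, the multiples of $p$ contribute $O(Z/p)$ to $S(Z,z)$. Therefore
$$M_\nu(x,p)=(N_0+N_1)(X)+O(X/p),$$
$$M_\nu^\sharp(pZ,p)=(N_2+N_1-N_0-N_{-1})(Z)+O(Z/p).$$
Here $X=p^{u-1}$, and we take $Z=Xe^{-v}\asymp p^{u-2}$, with $v$ between $\ell$ and $\ell^*$. By (6.3) the term $N_{-1}$ dominates, and
$$-e^vM_\nu^\sharp(xe^{-v},p)\asymp\frac{XL^{\lfloor u\rfloor-1}}\ell\asymp M_\nu(x,p).$$
Thus (6.2) follows from (6.1).

Now (6.2) and Lemma 2.2 give $0<\limsup|R(p)|/\mathcal E(p)<\infty$. By (1.4), $R(p)\ll p^{\Theta-1}\log p$. Conversely, suppose that $R(p)\ll p^{-\delta}$ with $0<\delta\le\frac23$. Then (6.2) implies $|\Delta(p)|\le\frac12\mathcal E(p)+O(p^{-\delta})$, and Lemma 2.2 gives $\delta\le1-\Theta$. This proves the remaining assertions. ∎
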